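# Positive, conservative, and asymptotic preserving approximation of arbitrary order of the radiation transport equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We introduce a nonlinear discontinuous finite element method of arbitrary degree $k\ge1$ for the discrete ordinate radiation transport equation. The approximation is nonnegative at every point, satisfies the exact balance in every cell and every direction, and is compatible with transport sweeps. We prove that the scheme always has a solution and that every solution satisfies a best approximation estimate with an absolute constant. This holds on any matching simplicial mesh and for any bounded cross sections, voids included. For smooth solutions the $L^2$-error is $\mathcal O(h^{k+1/2})$ uniformly in the mean free path, and it is $\mathcal O(h^{k+1})$ in the diffusion limit. Uniform convergence is also proved for rough data. The key results are Theorems 3.1, 4.1 and 5.2.

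## 1. Introduction

A discretization of the radiation transport equation should be accurate, conserve particles, produce nonnegative intensities, and remain accurate when the cells are many mean free paths thick. A method with the last property is called asymptotic preserving. The difficulty of combining positivity and accuracy has been discussed at least since Lathrop [15].

The upwind discontinuous Galerkin (dG) method of degree $k\ge1$ has all these properties except positivity. For fixed cross sections its order on general meshes is $k+\frac12$, see Johnson and Pitkäranta [13] and Peterson [19]. Its diffusion limit was identified by Larsen and Morel [14], Adams [1], and Guermond and Kanschat [8]. Sheng and Hauck [20] proved an $\mathcal O(h^k)$ estimate that is uniform in the mean free path for smooth solutions and isotropic inflow. Order $k+1$ is known in slabs and on Cartesian grids [20, 21]. Media that contain both very thin and very thick materials are left open in [21].

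Guermond, Popov and Ragusa [9] constructed a linear scheme that is positive and asymptotic preserving. It is first-order accurate, and they set the goal of reaching high order with a nonlinear method. Several nonlinear techniques are available. One can correct the dG solution during the sweep, as in Yuan, Cheng and Shu [23], Ling, Cheng and Shu [16], and Yee et al. [22]. One can redistribute mass afterwards, as in Guermond and Wang [11], Guermond [7], and Guermond, Smith and Tovar [10]. One can also replace the polynomial by its positive part, as in the consistent set-to-zero method of Maginot, Morel and Ragusa [17]. We are not aware of a high-order error estimate, uniform in the mean free path, for any of these methods. Methods based on variational inequalities do have error estimates [2, 3], but the constraint acts as a source in the cell balance. A conservative variant for elliptic problems is given in [4].

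The objective of this paper is to construct a method for which all four properties can be proved at any order. We start from the idea of [17] and insert a residual term inside the positive part. The analysis rests on two observations. First, the truncation contributes only nonnegative terms to an exact error identity. The error is therefore bounded by the distance from the solution to the whole polynomial space, with no sign constraint. Second, these nonnegative terms control the residual along every characteristic, even where the truncation is active. This gives the order $k+\frac12$ and handles voids. With $\epsilon$ the scaled mean free path, we obtain for smooth solutions

$$\|\psi-\psi_h\|_{L^2}\le C\big(h^{k+1}+h^k\min(h,\epsilon)^{1/2}\big).$$

The uniform order is thus half an order higher than that proved in [20] for the linear dG method, which is not positive.

The setting is described in §2. The scheme is introduced in §3, where we prove that it has a solution. Error estimates for arbitrary media are established in §4, and the diffusion limit is treated in §5. We list in §6 the questions that remain open.

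## 2. Preliminaries

### 2.1. The model problem

Let $D\subset\mathbb R^3$ be a bounded Lipschitz polyhedron with outer normal $n$. We consider

$$\Omega\cdot\nabla\psi+\sigma_t\psi=\sigma_s\bar\psi+q\ \text{ in }D,\qquad \psi=\alpha\ \text{ on }\partial D\text{ where }\Omega\cdot n<0.\tag{2.1}$$

Here $\Omega$ is a unit vector, $\bar\psi$ is the angular average of $\psi$, and $\sigma_t=\sigma_s+\sigma_a$. We assume throughout that $\sigma_s,\sigma_a\in L^\infty(D)$ are nonnegative and that $q$ and $\alpha$ are nonnegative and square integrable. We set $\sigma_{\max}:=\|\sigma_t\|_{L^\infty}$.

### 2.2. Angular discretization

We fix a quadrature $(\mu_l,\Omega_l)_{l\in\mathcal L}$ with positive weights such that

$$\sum_l\mu_l=1,\qquad \sum_l\mu_l\Omega_l=0,\qquad \sum_l\mu_l\Omega_l\otimes\Omega_l=\tfrac13\mathbb I.$$

From now on (2.1) is the discrete ordinate system, and functions have one component per direction. We set

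$$\bar v:=\sum_l\mu_lv_l,\quad v^\perp:=v-\bar v,\quad (Tv)_l:=\Omega_l\cdot\nabla v_l,\quad \mathcal Cv:=\sigma_tv-\sigma_s\bar v=\sigma_a\bar v+\sigma_tv^\perp,$$

so that (2.1) reads $T\psi+\mathcal C\psi=q$. For a polyhedron $K$, let $\partial K_l^\pm$ be the part of $\partial K$ where $\pm\Omega_l\cdot n>0$, and define

$$(u,v)_K:=\sum_l\mu_l\int_Ku_lv_l,\qquad (u,v)_{\partial K^\pm}:=\sum_l\mu_l\int_{\partial K_l^\pm}|\Omega_l\cdot n|\,u_lv_l .$$

When $K=D$ we write $(u,v)$ and $(u,v)_\pm$, with norms $\|\cdot\|$ and $\|\cdot\|_\pm$. Let $W(K)$ be the space of functions for which $\|v\|_K$, $\|Tv\|_K$ and $\|v\|_{\partial K^\pm}$ are finite, and let $W:=W(D)$. Problem (2.1) has a unique solution $\psi\in W$. This standard fact follows from the energy identity, the Poincaré inequality along lines, and continuation in the cross sections.

With the convention $0/0=0$, we define

$$\|v\|_{\mathcal C}^2:=(\mathcal Cv,v),\qquad \|v\|_{\mathcal C^{-1}}^2:=\|\sigma_a^{-1/2}\bar v\|^2+\|\sigma_t^{-1/2}v^\perp\|^2 .$$

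Then $|(u,v)|\le\|u\|_{\mathcal C}\|v\|_{\mathcal C^{-1}}$, $\|\mathcal Cv\|_{\mathcal C^{-1}}=\|v\|_{\mathcal C}$, and $\|\mathcal Cv\|^2\le\sigma_{\max}\|v\|_{\mathcal C}^2$.

### 2.3. Discontinuous finite elements

Let $\mathcal T_h$ be a matching simplicial mesh of $D$, with $h_K:=\operatorname{diam}K$ and $h:=\max_Kh_K$. No shape regularity is assumed before §4.2. Let $k\ge1$, and let $P_h$ be the space of functions whose components are in $\mathbb P_k$ on each cell. Let $W_h$ be the space of functions that are in $W(K)$ on each cell. We define the piecewise constant function

$$\tau_{|K}:=\min(h_K,\sigma_K^{-1}),\qquad \sigma_K:=\|\sigma_t\|_{L^\infty(K)},$$

and note that $\tau\sigma_t\le1$.

A *chord* is the intersection of a cell with a line parallel to $\Omega_l$. If $\ell(y)$ is the length of the chord entering $K$ at $y$, then

$$\int_Kg=\int_{\partial K_l^-}|\Omega_l\cdot n|\int_0^{\ell(y)}g(y+t\Omega_l)\,dt\,ds(y).\tag{2.2}$$

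We use a diffusive norm on $W$, of the type found in [5, 18], and a streaming norm on $W_h$:

$$\|v\|_\sharp^2:=\|v\|_{\mathcal C}^2+\|Tv\|_{\mathcal C^{-1}}^2+\|v\|_+^2,\qquad \|v\|_\flat^2:=\sum_K\Big(\tau^{-1}\|v\|_K^2+\tau\|Tv\|_K^2+\|v\|_{\partial K^-}^2\Big).$$

The first may be infinite. We combine them by setting

$$\|v\|_*:=\inf\{\|v_1\|_\sharp+\|v_2\|_\flat\;:\;v=v_1+v_2,\ v_1\in W,\ v_2\in W_h\}.$$

Finally, $x_\pm:=\max(\pm x,0)$, and $c$ denotes an absolute constant.

## 3. A positive scheme of arbitrary order

### 3.1. Description of the method

The unknown is $p\in P_h$. The intensity on the faces is the upwind trace of $p_+$. We denote by $\beta$ its value on $\partial K^-$: it is the trace of $p_+$ from the neighboring cell, and $\beta=\alpha$ on $\partial D$. The intensity $\psi_h$ inside the cells is defined pointwise by

$$\psi_h=\big(p+\tau(q-\mathcal C\psi_h-Tp)\big)_+.\tag{3.1}$$

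Equivalently,

$$\psi_h=\frac{(p-\tau Tp+\tau s)_+}{1+\tau\sigma_t},\qquad s:=q+\sigma_s\bar\psi_h .\tag{3.2}$$

Since $\tau\sigma_s/(1+\tau\sigma_t)\le\frac12$, this is a contraction at each point. Hence $\psi_h\in L^2$ is uniquely defined and depends continuously on $p$. For $v\in W_h$ we set $R(v):=\sum_KR_K(v)$, where

$$R_K(v):=(\mathcal C\psi_h-q,v)_K-(\psi_h,Tv)_K+(p_+,v)_{\partial K^+}-(\beta,v)_{\partial K^-}.$$

The method consists of finding $p\in P_h$ such that

$$R(v)=0\qquad\forall v\in P_h.\tag{3.3}$$

All the integrals are assumed to be exact.

**Theorem 3.1 (Existence, positivity, conservation).** *Problem (3.3) has a solution. For every solution, $\psi_h$ and the face intensities are nonnegative, and for every cell $K$ and every direction $l$,*

$$\int_{\partial K_l^+}|\Omega_l\cdot n|\,(p_l)_+-\int_{\partial K_l^-}|\Omega_l\cdot n|\,\beta_l+\int_K\sigma_t\psi_{h,l}=\int_K(\sigma_s\bar\psi_h+q_l).$$

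Positivity holds by construction, and the balance is (3.3) with $v$ constant on $K$. In fact (3.3) says that all the spatial moments of (2.1) up to degree $k$ are balanced. Existence is proved in §3.3.

**Remark 3.2 (Literature).** With $\tau=0$ we get $\psi_h=p_+$, which is the closure introduced in [17] for linear elements. Without the positive parts, (3.1) is a subgrid correction of the type proposed by Hughes [12]. The novelty in the scheme is to place this correction inside the positive part.

**Remark 3.3 (Sweeps).** If $s$ is frozen, the directions decouple and each cell depends only on its upwind neighbors. The usual sweep ordering therefore applies whenever it exists. Each local problem is solvable by Theorem 3.1 with $D=K$ and $\sigma_s=0$.

### 3.2. Dissipation

In this subsection $p\in P_h$ is arbitrary. We set

$$r:=s-\sigma_t\psi_h-Tp,\qquad z:=p+\tau r,\qquad \delta:=\psi_h-p_+,\qquad \rho:=Tp_++\sigma_t\psi_h-s.$$

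Then $\psi_h=z_+$ and $\tau r=\delta-z_-+p_-$. The key quantity is

$$\gamma:=\delta r+(s-\sigma_t\psi_h)p_-=\frac{\delta^2}{\tau}+\frac{p_+z_-}{\tau}+s\,p_-+\Big(\frac1\tau-\sigma_t\Big)\psi_hp_- .\tag{3.4}$$

The second equality uses $\delta z_-=-p_+z_-$ and $\delta p_-=\psi_hp_-$. The four terms on the right are nonnegative. We define

$$G_K:=(\gamma,1)_K+\tfrac12\|p_+-\beta\|_{\partial K^-}^2+(\beta,p_-)_{\partial K^-},\qquad G:=\sum_KG_K .$$

With $e:=\psi_h-\psi$ and $f:=p_+-\psi$, we measure the error by

$$E^2:=\|e\|_{\mathcal C}^2+\tfrac12\|f\|_+^2+G.$$

**Lemma 3.4 (Error identity).** *For every cell $K$,*

$$R_K(p-\psi)=(\mathcal Ce,e)_K+\tfrac12\|f\|_{\partial K^+}^2-\tfrac12\|\beta-\psi\|_{\partial K^-}^2+G_K,\tag{3.5}$$

*and this identity holds for each direction separately. Moreover, $R(p-\psi)=E^2$.*

*Proof.* No summation over the directions is used in the proof of (3.5). Since $p_+Tp=\frac12T(p_+^2)$, we have

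$$-(\psi_h,Tp)_K=-(\delta,Tp)_K-\tfrac12\|p_+\|_{\partial K^+}^2+\tfrac12\|p_+\|_{\partial K^-}^2 .$$

Using $p=\psi_h-\delta-p_-$ and $-Tp=r+\sigma_t\psi_h-s$, we obtain

$$(\sigma_t\psi_h-s)p-\delta\,Tp=(\sigma_t\psi_h-s)\psi_h+\gamma .$$

On $\partial K^-$ we have $\frac12p_+^2-\beta p=\frac12(p_+-\beta)^2-\frac12\beta^2+\beta p_-$. As $\sigma_t\psi_h-s=\mathcal C\psi_h-q$, it follows that

$$R_K(p)=(\mathcal C\psi_h-q,\psi_h)_K+\tfrac12\|p_+\|_{\partial K^+}^2-\tfrac12\|\beta\|_{\partial K^-}^2+G_K .$$

The equation $T\psi=q-\mathcal C\psi$ gives

$$R_K(\psi)=(\mathcal C\psi_h-q,\psi)_K+(\psi_h,\mathcal C\psi-q)_K+(p_+,\psi)_{\partial K^+}-(\beta,\psi)_{\partial K^-},$$

$$0=(\mathcal C\psi-q,\psi)_K+\tfrac12\|\psi\|_{\partial K^+}^2-\tfrac12\|\psi\|_{\partial K^-}^2 .$$

Subtracting the second of these three identities from the sum of the other two gives (3.5). When we sum over the cells, the interior face terms cancel, and $\beta=\psi$ on the inflow boundary. ∎

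The residual $\rho$ does not appear in (3.4). The next lemma shows that it is controlled nevertheless.

**Lemma 3.5 (Residual along chords).** *For almost every chord and every subsegment $I$ of length at most $\tau$, we have $\big(\int_I|\rho|\big)^2\le c\int_I\gamma$.*

*Proof.* A prime denotes the derivative along $I$. Let

$$m_1:=\tau^{-1}z_-\mathbb 1_{\{p>0\}},\qquad m_2:=s\,\mathbb 1_{\{p<0\}},\qquad g:=2|\delta|/\tau .$$

Where $p>0$ we have $\rho=-r=m_1-\delta/\tau$. Where $p<0$ we have $\rho=\sigma_t\delta-m_2$. Almost everywhere on $\{p=0\}$ we have $p'=0$, and then $z\ge0$ by (3.2), so that $\rho=-\delta/\tau$. Hence

$$|\rho|\le m_1+m_2+g/2 .$$

Where $p>0$, we have $p'=s-\sigma_t(p_++\delta)+m_1-\delta/\tau$. Where $p<0$, we have $p'=m_2-\sigma_t\delta-r$ and $\tau r\le\delta+p_-$. Since $s\ge0$ and $\tau\sigma_t\le1$, the following holds almost everywhere on $I$:

$$(p_+)'\ge m_1-p_+/\tau-g,\qquad -(p_-)'\ge m_2-p_-/\tau-g .$$

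After reversing the orientation for the second inequality, both have the form $y'\ge m-y/\tau-g$ with $y,m\ge0$, on an interval $[0,\ell]$ with $\ell\le\tau$. Let $M(t):=\int_0^tm$ and $A:=\int_Ig$. Gronwall's lemma gives $y(t)\ge\frac13M(t)-A$. We multiply by $m=M'$ and integrate:

$$\int_Iym\ge\tfrac16M(\ell)^2-A\,M(\ell),\qquad\text{whence}\qquad M(\ell)\le6A+\Big(6\int_Iym\Big)^{1/2}.$$

By (3.4), $p_+m_1+p_-m_2\le\gamma$ and $A^2\le4\int_I\delta^2/\tau\le4\int_I\gamma$. The assertion follows. ∎

We call *ray* a connected component of the intersection of $D$ with a line parallel to $\Omega_l$. We cut every chord into the smallest number of equal pieces of length at most $\tau$, and we let $N$ be the essential supremum of the number of pieces on a ray. We extend $f$ by zero upstream of each ray and denote by $V$ its total variation along the ray. We regard $V$ as a function of the entry point.

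**Lemma 3.6 (Bounds on the residual).** *The following holds:*

$$|R(v)|\le c\,G^{1/2}\|v\|_\flat\qquad\forall v\in W_h,\tag{3.6}$$

$$R(v)=(e,\mathcal Cv-Tv)+(f,v)_+,\qquad |R(v)|\le2E\|v\|_\sharp\qquad\forall v\in W,\tag{3.7}$$

$$\|V\|_-^2\le c\,\big(N+\sigma_{\max}\operatorname{diam}D\big)E^2 .\tag{3.8}$$

*Moreover, $\|f\|^2\le\operatorname{diam}(D)\|V\|_-^2$ and $\|f\|_{\partial K^\pm}\le\|V\|_-$ for every cell $K$.*

*Proof.* Integration by parts gives

$$R_K(v)=(\rho,v)_K-(\delta,Tv)_K+(p_+-\beta,v)_{\partial K^-}.$$

The last two terms are bounded by the Cauchy–Schwarz inequality and the definition of $G_K$. For the first term, consider a piece $I$. If its length is at least $\tau/2$, then

$$\sup_Iv^2\le4\tau^{-1}\int_Iv^2+2\tau\int_I(v')^2 .$$

Otherwise $I$ is a whole chord, with entry point $y$, and $\sup_Iv^2\le2v(y)^2+2\tau\int_I(v')^2$. Then (3.6) follows from Lemma 3.5, the Cauchy–Schwarz inequality, and (2.2).

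If $v\in W$, the interior face terms in $R(v)$ cancel. Subtracting the weak form of (2.1) gives the identity in (3.7), and the inequality follows.

Finally, $Tf=\rho-\mathcal Ce$ inside the cells, and $f$ jumps by $p_+-\beta$ at the entry of each cell. Thus

$$V\le\sum|p_+-\beta|+\int|\rho|+\int|\mathcal Ce|$$

along each ray. We square this inequality, apply Lemma 3.5 to the at most $N$ pieces, and integrate over the rays. This gives (3.8). The last assertions hold because $|f|\le V$ on each ray. ∎

### 3.3. Proof of existence

*Step 1.* Assume first that $q\ge q_0$ for a constant $q_0>0$. For any $p\in P_h$, Lemma 3.4 and (3.6) give

$$R(p)=E^2+R(\psi)\ge E^2-cE\|\psi\|_\flat .\tag{3.9}$$

Lemma 3.6 bounds $\|p_+\|$ in terms of $E$, and $q_0(p_-,1)\le G\le E^2$. Since $P_h$ is finite-dimensional, $E\to\infty$ as $\|p\|\to\infty$. Hence $R(p)>0$ on a large sphere, and Brouwer's theorem gives a solution of (3.3).

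*Step 2.* In the general case, let $p^n$ be a solution with the source $q+1/n$. The corresponding exact solutions are bounded in $W$, so the errors $E_n$ are bounded by (3.9). By Lemma 3.6 and (3.4), the functions $p^n_+$, $\psi_h^n$, $s^n$ and the traces of $p_+^n$ are bounded in the $L^2$-norms of §2.2. In addition,

$$(s^n,p_-^n)_K+(\beta^n,p_-^n)_{\partial K^-}\ \text{ is bounded.}\tag{3.10}$$

We extract a subsequence along which these functions converge weakly, with $s^n\rightharpoonup s$ and $\beta^n\rightharpoonup\beta$. We may also assume that each pair $(K,l)$ is of one of two types. It is *regular* if $p^n_{l|K}$ converges. It is *singular* if the norm of $p^n_{l|K}$ tends to infinity and the normalized polynomials converge to some $\nu\ne0$.

Fix a singular pair and drop the index $l$. Since $p^n_+$ is bounded, $\nu\le0$ in $K$. By (3.10), $s\nu=0$ in $K$ and $\beta\nu=0$ on $\partial K^-$. Hence $s=0$, and $s^n\to0$ in $L^1(K)$ because $s^n\ge0$.

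By (3.2), $(p^n-\tau Tp^n)_+\le2\psi_h^n$ is bounded in $L^2(K)$. Therefore $\nu-\tau T\nu\le0$. This polynomial is not zero, since $T$ is nilpotent on $\mathbb P_k$, so it is negative almost everywhere. It follows that $(p^n-\tau Tp^n)_+\to0$ almost everywhere, and then in $L^1(K)$. Using (3.2) again, $\psi_h^n\to0$ in $L^1(K)$.

Let $b\ge0$ be the weak limit of $p^n_+$ on $\partial K^+$. Passing to the limit in (3.3) gives

$$(b,v)_{\partial K^+}=(\beta,v)_{\partial K^-}\qquad\forall v\in\mathbb P_k .$$

Consider the inflow faces on which $\nu$ vanishes identically. Let $v$ be the product of the barycentric coordinates that vanish on these faces, with $v=1$ if there are none. This product divides $\nu$, so $v\in\mathbb P_k$. We have $\beta v=0$ on $\partial K^-$ and $v>0$ almost everywhere on $\partial K^+$. Hence $b=0$. Taking $v=1$ then gives $\beta=0$.

We now set $p:=0$ on the singular pairs and $p:=\lim p^n$ on the regular pairs. The outflow traces of $p_+^n$ converge weakly to those of $p_+$ in both cases. The singular components of $\psi_h^n$ tend to zero in $L^1$, and (3.2) is a contraction with factor $\frac12$ for the others. Hence $\psi_h^n$ converges in $L^1$. Its limit satisfies (3.2) for this $p$; on the singular pairs both sides vanish. We can then pass to the limit in (3.3). ∎

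## 4. Error analysis in heterogeneous media

From now on $p$ is any solution of (3.3).

### 4.1. Best approximation

**Theorem 4.1 (Best approximation).** *There is an absolute constant $c$ such that*

$$E\le c\inf_{\pi\in P_h}\|\psi-\pi\|_* .\tag{4.1}$$

*Moreover, for every continuous $\pi\in P_h$,*

$$E\le c\big(\|q-T\pi-\mathcal C\pi\|_{\mathcal C^{-1}}+\|\alpha-\pi\|_-\big).\tag{4.2}$$

The constant does not depend on the mesh, the degree, the quadrature or the cross sections, and $\pi$ is not required to be nonnegative.

*Proof.* Lemma 3.4 and (3.3) give $E^2=R(p-\psi)=R(\pi-\psi)$. Then (4.1) follows from (3.6) and (3.7).

Next, let $w\in W$ and $v:=\psi-w$. We have $Tv+\mathcal Cv=q-Tw-\mathcal Cw=:\varrho$, and therefore

$$\|v\|_{\mathcal C}^2+\tfrac12\|v\|_+^2=(\varrho,v)+\tfrac12\|\alpha-w\|_-^2,\qquad \|Tv\|_{\mathcal C^{-1}}\le\|\varrho\|_{\mathcal C^{-1}}+\|v\|_{\mathcal C}.$$

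We infer that

$$\|\psi-w\|_\sharp\le c\big(\|q-Tw-\mathcal Cw\|_{\mathcal C^{-1}}+\|\alpha-w\|_-\big).\tag{4.3}$$

Taking $w=\pi$ proves (4.2). ∎

**Remark 4.2 (Source iteration).** Assume that $\varkappa:=\|\sigma_s/\sigma_t\|_{L^\infty}<1$. Let $\psi_h^{n+1}$ solve the scheme with $s$ frozen at $q+\sigma_s\bar\psi_h^n$, starting from $\psi_h^0\ge0$. The computation in Lemma 3.4 gives

$$\|\sigma_t^{1/2}e^{n+1}\|^2+G\le R(\pi-\psi)+(\sigma_s\bar e^n,e^{n+1}).$$

Then (3.6) implies that

$$\|\sigma_t^{1/2}e^{n+1}\|^2\le\varkappa^2\|\sigma_t^{1/2}e^n\|^2+c\inf_\pi\|\psi-\pi\|_\flat^2 .$$

Thus the iterates are nonnegative, and their error decays at the usual rate until it reaches a level of order $(1-\varkappa^2)^{-1/2}\inf_\pi\|\psi-\pi\|_\flat$.

### 4.2. Convergence rates

We now assume that the meshes are shape-regular. We say that $\psi$ is *smooth* if its components are in $H^1(D)$ and in $H^{k+1}(K)$ for every cell $K$. We denote by $|\cdot|_{k+1,K}$ the $H^{k+1}(K)$-seminorm, weighted over the directions, and by $|\cdot|_{k+1}$ the broken seminorm on $D$. Let $I_h$ be the Lagrange interpolant of degree $k$. The trace of $I_h\psi$ on the inflow boundary depends only on $\alpha$ and is denoted $I_h\alpha$.

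A cell is *thin* if $\sigma_Kh_K\le1$ and *thick* otherwise. A thick cell is *deep* if it touches no thin cell. We set $\theta_K:=(\sigma_Kh_K)^{-1}$ on deep cells and $\theta_K:=1$ on the other cells.

**Theorem 4.3 (Heterogeneous media).** *Assume that $\psi$ is smooth and that there is $\kappa>0$ such that $\sigma_t\ge\kappa\sigma_K$ on every thick cell $K$. Then*

$$E^2\le C\sum_Kh_K^{2k+1}\Big(\big(\theta_K+h_K\|\sigma_a\|_{L^\infty(K)}\big)|\bar\psi|_{k+1,K}^2+(1+\sigma_Kh_K)|\psi^\perp|_{k+1,K}^2\Big)+C\|\alpha-I_h\alpha\|_-^2,$$

*where $C$ depends only on $k$, $\kappa$ and the shape regularity.*

The scattering cross section multiplies only the anisotropic part of the solution. Voids and arbitrary jumps of $\sigma_t$ between cells are allowed.

*Proof.* We first construct a cutoff function. Let $\varphi_1$ be continuous and piecewise affine, equal to $0$ at the vertices of the thin cells and to $1$ at the other vertices. Let $\varphi_2:=\min(1,\sigma_K\operatorname{dist}(\cdot,\partial K))$ on thick cells and $\varphi_2:=0$ on thin cells. The function $\varphi:=\max(\varphi_1,\varphi_2)$ is Lipschitz, equal to $0$ on thin cells, and equal to $1$ on deep cells. On any other cell, $|\nabla\varphi|\le C\sigma_K$, and $\varphi=1$ outside the layer $S_K:=\{x\in K:\operatorname{dist}(x,\partial K)<\sigma_K^{-1}\}$.

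Let $\eta:=\psi-I_h\psi$. We apply (4.1) with $v_1:=\varphi\bar\eta$ and $v_2:=(1-\varphi)\bar\eta+\eta^\perp$. Since $v_1$ is isotropic, $Tv_1$ has zero angular mean, and

$$\|v_1\|_\sharp^2\le\|\sigma_a^{1/2}\bar\eta\|^2+\sum_{K\text{ thick}}\frac{\|\nabla(\varphi\bar\eta)\|_K^2}{\kappa\sigma_K}+\|\bar\eta\|_+^2 .$$

Because $\bar\eta$ is isotropic and $\sum_l\mu_l\Omega_l=0$, we have

$$\|\bar\eta\|_+=\|\bar\eta\|_-\le\|\alpha-I_h\alpha\|_-+\|\eta^\perp\|_- .$$

We have $\tau^{-1}\le h_K^{-1}+\sigma_K$ and $\tau\le h_K$. The standard interpolation and trace estimates then bound all the terms involving $\eta^\perp$ as claimed. They also bound the terms involving $\bar\eta$ on thin cells and on deep cells.

On the remaining cells, the contribution of $\bar\eta$ to $\|v_1\|_\sharp^2+\|v_2\|_\flat^2$, apart from the absorption and boundary terms just treated, is at most

$$C\big(\sigma_K\|\bar\eta\|_{L^2(S_K)}^2+h_K\|\nabla\bar\eta\|_K^2+\|\bar\eta\|_{L^2(\partial K)}^2\big).$$

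We have $|S_K|\le Ch_K^2/\sigma_K$ and $\|\bar\eta\|_{L^\infty(K)}^2\le Ch_K^{2k-1}|\bar\psi|_{k+1,K}^2$. Hence this contribution is at most $Ch_K^{2k+1}|\bar\psi|_{k+1,K}^2$. ∎

The norm $\|\cdot\|_{\mathcal C}$ does not control the $L^2$-norm where $\sigma_a=0$. The next result fills this gap.

**Theorem 4.4 ($L^2$-estimate).** *Assume that the meshes are quasi-uniform and that $\psi$ is smooth. Then*

$$\|\psi-\psi_h\|^2\le C\big((1+\sigma_{\max})E^2+h^{2k+1}|\psi|_{k+1}^2\big),\tag{4.4}$$

*where $C$ depends only on $k$, $D$ and the quasi-uniformity. In particular, for all bounded cross sections,*

$$\|\psi-\psi_h\|\le C(1+\sigma_{\max})h^{k+1/2}|\psi|_{k+1}.$$

*Proof.* We have $e=f+\delta$ and $\|\delta\|^2\le hG$. By quasi-uniformity, $N\le C(h^{-1}+\sigma_{\max})$. If $\sigma_{\max}h\ge1$, then (4.4) follows directly from Lemma 3.6.

Assume now that $\sigma_{\max}h<1$. Then (3.8) gives $h\|V\|_-^2\le CE^2$. Fix $x_0\in D$ and set $\omega_l(x):=\operatorname{diam}(D)-\Omega_l\cdot(x-x_0)$, so that $\omega\ge0$ and $T\omega=-1$. Let $\omega_h$ be equal on each cell to the value of $\omega$ at the barycenter.

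Along a ray, $F:=\frac12f^2$ vanishes upstream and has total variation at most $V^2$. Integrating by parts, we obtain

$$\int F\le\int\omega\,dF\le\int\omega_h\,dF+hV^2,$$

where each jump is attributed to the downstream cell. After integration over the rays, the mass of $dF$ in the cell $K$ is $\frac12\|f\|_{\partial K^+}^2-\frac12\|\beta-\psi\|_{\partial K^-}^2$, direction by direction. We use (3.5) for each direction, together with (3.3) and $\omega_h(p-I_h\psi)\in P_h$. This yields

$$\tfrac12\|f\|^2\le R\big(\omega_h(I_h\psi-\psi)\big)-(\mathcal Ce,\omega_he)+h\|V\|_-^2\le C\big(Eh^{k+1/2}|\psi|_{k+1}+\sigma_{\max}^{1/2}E\|e\|+E^2\big).$$

Young's inequality gives (4.4). The last assertion follows from (4.1) and $\|\psi-I_h\psi\|_\flat^2\le C(1+\sigma_{\max}h)h^{2k+1}|\psi|_{k+1}^2$. ∎

## 5. The diffusion limit

Let $\epsilon\in(0,1]$. We consider the scaling

$$\sigma_t=\sigma/\epsilon,\qquad\sigma_a=\epsilon a,\qquad\text{source }\epsilon q,$$

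where $\sigma$, $a$ and $q$ are fixed, $0<\sigma_0\le\sigma\le\sigma_1$, and $0\le a\le\sigma$. In this section $D$ is convex and the meshes are quasi-uniform. The symbol $\lesssim$ hides constants that are independent of $\epsilon$ and $h$. The limit operator is

$$\mathcal Ay:=-\nabla\cdot\big(\tfrac1{3\sigma}\nabla y\big)+ay .$$

### 5.1. Uniform rates

**Lemma 5.1 (Duality).** *If $\sigma$ is Lipschitz, then $\|\psi-\psi_h\|\lesssim(1+h\epsilon^{-1/2})E$.*

*Proof.* We already have $\|e^\perp\|\lesssim\epsilon^{1/2}E$. Let $y_0\in H_0^1(D)$ solve $\mathcal Ay_0=\bar e$. Since $D$ is convex and $\sigma$ is Lipschitz, $\|y_0\|_{H^2}\lesssim\|\bar e\|$, see [6, Thm. 3.2.1.2]. Set $y_1:=Ty_0/\sigma$ and $y:=y_0+\epsilon y_1$. Then

$$\mathcal Cy-Ty=\epsilon(ay_0-Ty_1)=\epsilon\bar e-\epsilon(Ty_1)^\perp,$$

and (3.7) gives

$$\epsilon\|\bar e\|^2=R(y)+\epsilon(e^\perp,Ty_1)-\epsilon(f,y_1)_+ .$$

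The last two terms are $\lesssim\epsilon E\|\bar e\|$. Let $\Pi$ be the $L^2$-projection onto $P_h$. By (3.3), $R(y)=R(y_0-I_hy_0)+\epsilon R(y_1-\Pi y_1)$. The function $y_0-I_hy_0$ is isotropic and vanishes on $\partial D$. Hence

$$\|y_0-I_hy_0\|_\sharp\lesssim\epsilon^{1/2}h\|\bar e\|,\qquad \epsilon\|y_1-\Pi y_1\|_\flat\lesssim(\epsilon^{1/2}h+\epsilon h^{1/2})\|\bar e\| .$$

We conclude with (3.6) and (3.7). ∎

**Theorem 5.2 (Uniform high-order accuracy).** *Assume that $\psi$ is smooth, and set*

$$\Lambda:=|\bar\psi|_{k+1}+\epsilon^{-1}|\psi^\perp|_{k+1}+\epsilon^{-1/2}|\alpha|_{k+1},$$

*where $|\alpha|_{k+1}$ is the broken seminorm on the inflow faces. Then*

$$\epsilon^{-1/2}E+\|\psi-\psi_h\|\lesssim\frac{h^{k+1/2}}{(\epsilon+h)^{1/2}}\,\Lambda .\tag{5.1}$$

*If in addition $\sigma$ is Lipschitz, then*

$$\|\psi-\psi_h\|\lesssim\big(h^{k+1}+h^k\min(h,\epsilon)^{1/2}\big)\Lambda\lesssim h^{k+1/2}\Lambda .\tag{5.2}$$

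*Proof.* We apply Theorem 4.3 with $\kappa=\sigma_0/\sigma_1$. On deep cells, $\theta_K\lesssim\min(1,\epsilon/h)$. If some cell is not deep, then a thin cell exists and $h\lesssim\epsilon$. Hence $\theta_K\lesssim\epsilon/(\epsilon+h)$ on all cells. The quantities $\epsilon h$ and $(1+h/\epsilon)\epsilon^2$ satisfy the same bound. Moreover, $\|\alpha-I_h\alpha\|_-^2\lesssim\epsilon h^{2k+2}\Lambda^2$. Therefore

$$E^2\lesssim\frac{\epsilon\,h^{2k+1}}{\epsilon+h}\,\Lambda^2 .$$

Then (5.1) follows from (4.4), and (5.2) follows from Lemma 5.1. ∎

Since $\epsilon^{-1}\|e^\perp\|\lesssim\epsilon^{-1/2}E$, the rescaled current $\epsilon^{-1}\sum_l\mu_l\Omega_l\psi_{h,l}$ also converges uniformly, with order $k$.

**Remark 5.3 (Boundary conditions).** Boundedness of $\Lambda$ means that there is no boundary or interface layer; a hypothesis of this kind is also made in [20]. The last term in $\Lambda$ is bounded when $\alpha$ is a piecewise polynomial of degree $k$ plus $\mathcal O(\epsilon)$. Other isotropic data are handled by interpolating them, as follows.

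Let $\alpha=\alpha_0+\epsilon\alpha_1$, where $\alpha_0$ is isotropic and continuous on $\partial D$. Assume that $\alpha_0$ and $\alpha_1$ are bounded face by face in $W^{k+1,\infty}$ and $H^{k+1}$, respectively. Set $\zeta:=\alpha_0-I_h\alpha_0$ and $m:=\|\zeta\|_{L^\infty}$, and use the datum $\alpha-\zeta+m\ge0$ in the scheme. By the maximum principle, the corresponding exact solution $\psi'$ differs from $\psi$ by at most $2m\lesssim h^{k+1}$.

Let $\xi$ be an isotropic lifting of $\zeta$ with $\|\xi\|_{H^1}\lesssim\|\zeta\|_{H^{1/2}(\partial D)}\lesssim h^{k+1/2}$. By (4.3), $\|\psi'-(\psi-\xi+m)\|_\sharp\lesssim\epsilon^{1/2}h^{k+1/2}$. We repeat the proof of Theorem 4.3 with $\pi=I_h\psi+m$ and $v_1=\varphi\bar\eta-\xi$. The boundary term becomes $\|\varphi\bar\eta-\zeta\|_-$. If all the cells are thick, it equals $\|\epsilon(\alpha_1-I_h\alpha_1)-\eta^\perp\|_-$. Otherwise $h\lesssim\epsilon$, and the bound $\mathcal O(h^{k+1/2})$ suffices. Thus (5.2) holds with the last term of $\Lambda$ replaced by a constant depending on $\alpha_0$ and $\alpha_1$.

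### 5.2. Vacuum boundary conditions and rough data

The next two results assume no regularity of the transport solution, which may have layers. We take $\alpha=0$ and let $\psi^0\in H_0^1(D)$ solve $\mathcal A\psi^0=\bar q$. We now indicate the dependence on $\epsilon$.

**Theorem 5.4 (Diffusion limit).** *Assume that $\sigma\in W^{k,\infty}(D)$ and $\psi^0\in H^{k+1}(D)$. Then*

$$\|\psi^\epsilon-\psi_h^\epsilon\|\lesssim(h+\epsilon^{1/2})(h^k+\epsilon^{1/2}),\qquad \limsup_{\epsilon\to0}\|\psi^0-\psi_h^\epsilon\|\lesssim h^{k+1}.$$

*Proof.* Let $\psi^1:=-T\psi^0/\sigma\in H^k$ and $w:=\psi^0+\epsilon\psi^1$. The residual

$$\epsilon q-Tw-\mathcal Cw=\epsilon(q-a\psi^0-T\psi^1)$$

has zero angular mean, and $\|w\|_-\lesssim\epsilon$. Hence $\|\psi^\epsilon-w\|_\sharp\lesssim\epsilon$ by (4.3). Moreover,

$$\|\psi^0-I_h\psi^0\|_\sharp\lesssim\epsilon^{1/2}h^k,\qquad \epsilon\|\psi^1-\Pi\psi^1\|_\flat\lesssim\epsilon^{1/2}h^k+\epsilon h^{k-1/2}.$$

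Theorem 4.1 gives $E\lesssim\epsilon^{1/2}(h^k+\epsilon^{1/2})$, and Lemma 5.1 gives the first assertion. For the second, note that $\|T(\psi^\epsilon-w)\|\lesssim\epsilon^{-1/2}\|\psi^\epsilon-w\|_\sharp\lesssim\epsilon^{1/2}$. The Poincaré inequality along rays then gives $\|\psi^\epsilon-\psi^0\|\lesssim\epsilon^{1/2}$. ∎

**Theorem 5.5 (Rough data).** *Assume only that $\sigma$ and $a$ are measurable, that $a\ge a_0>0$, and that $q\in L^2$. Then*

$$\lim_{h\to0}\ \sup_{0<\epsilon\le1}\|\psi^\epsilon-\psi_h^\epsilon\|=0 .$$

*Proof.* Since $\|e\|^2\lesssim\epsilon^{-1}E^2$, it suffices to show that $\epsilon^{-1}E^2\to0$ along every sequence such that $h\to0$ and $\epsilon\to\epsilon_*\in[0,1]$. By (4.1) and (4.3), for every $w$ that is infinitely differentiable on $\overline D$,

$$E\lesssim\|\epsilon q-Tw-\mathcal Cw\|_{\mathcal C^{-1}}+\|w\|_-+\|w-I_hw\|_\sharp .\tag{5.3}$$

Assume first that $\epsilon_*>0$. All the norms are then equivalent to unweighted ones along the sequence. Take $g$ with components in $C_c^\infty(D)$, and set $w_l(x):=\int_0^\infty g_l(x-t\Omega_l)\,dt$. Then $Tw=g$, and $w$ vanishes on the inflow boundary because $D$ is convex. Hence $\|\psi^{\epsilon_*}-w\|\lesssim\|T\psi^{\epsilon_*}-g\|$. Now (5.3) gives $\limsup E\lesssim\|T\psi^{\epsilon_*}-g\|$, which is arbitrarily small.

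Assume now that $\epsilon_*=0$. Take $w_0\in C_c^\infty(D)$ and $J\in C^\infty(\overline D)^3$, and set $w:=w_0+3\epsilon\,\Omega\cdot J$. The residual is

$$-\Omega\cdot(\nabla w_0+3\sigma J)+\epsilon\big(q-aw_0-3T(\Omega\cdot J)\big),$$

and its angular mean is $\epsilon(\bar q-aw_0-\nabla\cdot J)$. We have $\|w\|_-^2\lesssim\epsilon^2$. We also have $\|w-I_hw\|_\sharp^2\lesssim\epsilon h^2$, because the angular mean of $T(w-I_hw)$ is $\epsilon\nabla\cdot(J-I_hJ)$. The constants in these two bounds depend on $w_0$ and $J$. Therefore

$$\limsup\epsilon^{-1}E^2\lesssim\|\nabla w_0+3\sigma J\|^2+\|\bar q-aw_0-\nabla\cdot J\|^2,$$

with a constant independent of $w_0$ and $J$. The right-hand side tends to zero when $w_0\to\psi^0$ in $H_0^1(D)$ and $J\to-\nabla\psi^0/(3\sigma)$ in $H(\operatorname{div};D)$. ∎

## 6. Conclusions

The scheme (3.1)–(3.3) is nonnegative, locally conservative, compatible with sweeps, and of arbitrary order. It satisfies a best approximation estimate with an absolute constant in arbitrary media. For smooth solutions its $L^2$-order is $k+\frac12$ uniformly in the mean free path, and $k+1$ in the diffusion limit. This achieves the goal set in [9] at the level of the analysis.

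Some questions remain. We have not proved that the discrete solution is unique; all the estimates hold for every solution. We enforce positivity but no upper bound. The high-order uniform rates require a smooth solution, and we make no claim of uniform convergence for anisotropic inflow of order one on meshes that do not resolve the boundary layer. Finally, numerical quadrature and the acceleration of the source iteration have not been studied, and no computations are reported here.
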